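\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\cube}{\square}
\newcommand{\tcube}{\widetilde{\square}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ww}[2]{({#1}{#2})}
\newcommand{\www}[3]{({#1}{#2}{#3})}

\begin{document}

\title{Cubical thin fillers without shells or uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner identified strict omega-categories with stratified precubical sets in which certain boxes and certain shells have unique thin fillers. It is shown that without the condition on shells one obtains strict omega-categories equipped with an automorphism. It is also shown that, if uniqueness is dropped as well, then one obtains weak omega-categories over the loop space of the $2$-sphere; there is a corresponding model for $(\infty,n)$-categories over that space. If uniqueness is dropped but the shells are retained, then the resulting objects are, up to trivial fibration, still nerves of strict omega-categories. The proofs use tensor products, semisimplicial mapping spaces and a contraction of the cube by connections.
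\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The subject of this paper is the description of higher categories by cubes which have faces but no degeneracies. Building on~\cite{ABS}, Steiner~\cite{St} proved that strict $\omega$-categories are equivalent to precubical sets with distinguished thin cubes, subject to three requirements: admissible boxes have unique thin fillers, admissible shells have unique thin fillers, and thinness is closed under the filling of admissible boxes. The shells serve to construct degeneracies and connections, and he suggested that non-unique fillers for shells might replace degeneracies in a theory of weak $\omega$-categories.

We classify the structures obtained by removing the shells, or the uniqueness, or both. The answers are as follows.
\begin{center}
\begin{tabular}{l|l|l}
&boxes and shells&boxes only\\ \hline
unique fillers&strict $\omega$-categories \cite{St}&strict $\omega$-categories\\
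&&with an automorphism\\ \hline
fillers&strict $\omega$-categories,&weak $\omega$-categories\\
&up to trivial fibration&over $\Omega S^2$
\end{tabular}
\end{center}
In the strict case, therefore, the only effect of the shells is to force one canonical automorphism to be the identity. In the weak case that automorphism becomes an action of $\Omega^2S^2$, and Steiner's shells cannot replace degeneracies, because they force strictness.

By weak $\omega$-categories we mean the comical sets of Campion, Kapulkin and Maehara~\cite{CKM}, as modified by Doherty, Kapulkin and Maehara~\cite{DKM}. Their boxes derive from Steiner's, but they have degeneracies and connections as part of the structure. Doherty~\cite{Do} showed that the connections can be removed without changing the homotopy theory, provided that the degeneracies are kept. For simplices the degeneracies can be removed too; see Rourke and Sanderson~\cite{RS}, Sattler~\cite{Sa} and Henry~\cite{He}. Our results differ from these because removing cubical degeneracies does change the theory. For spaces this is known: the terminal precubical set has the homotopy type of~$\Omega S^2$ (see Fenn, Rourke and Sanderson~\cite{FRS}), and the consequences for singular and Kan precubical sets were studied by Antolini and Wiest~\cite{AW} and Antolini~\cite{An}. We claim no novelty for the homotopy theory of the case in which all cubes of positive dimension are thin.

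The three main results, Theorems \ref{strict}, \ref{shell} and~\ref{weak}, are stated in Section~\ref{S2}. After some preparation in Section~\ref{S3}, the first is proved in Section~\ref{S4}. Mapping spaces are introduced in Section~\ref{S5} and used to prove the second in Section~\ref{S6}. The third is proved in Section~\ref{S7}, apart from its main step, which occupies Section~\ref{S8}. An example in Section~\ref{S9} shows that the closure condition on thin cubes cannot be removed from Theorem~\ref{strict} in any dimension.

\section{Statement of the main results}\label{S2}

A \emph{precubical set} $X$ consists of sets $X_n$ of \emph{$n$-cubes} for $n\geq0$ and operations $\partial_i^\pm\colon X_n\to X_{n-1}$ for $1\leq i\leq n$, with $\partial_i^\alpha\partial_j^\beta=\partial_j^\beta\partial_{i+1}^\alpha$ for $i\geq j$. It is \emph{stratified} if some of its cubes of positive dimension are designated as \emph{thin}. Stratified precubical sets, with the morphisms preserving faces and thin cubes, form a category~$\cP$. The realisation $|X|$ is the CW complex with one cell $[0,1]^n$ for each $n$-cube.

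We name the faces of a cube by words. The $m$-cubes of $\cube^n$ are the words of length~$n$ in the letters $-,*,+$ which contain $m$ stars, and $\partial_i^\alpha$ replaces the $i$th star by~$\alpha$. No word is thin in~$\cube^n$; for $n>0$ we obtain $\tcube^n$ by making the top word $*\cdots*$ thin. We put $I=\cube^1$ and $\tI=\tcube^1$. An $n$-cube $x$ of~$X$ amounts to a morphism $w\mapsto x_w$ from $\cube^n$ to~$X$. A \emph{shell} is a morphism defined on the subobject $\partial\cube^n$ which omits the top word. A \emph{box opposite $\partial_k^\gamma$} is a morphism defined on the subobject which also omits the face $\partial_k^\gamma$ of the top word. A \emph{filler} is an extension to~$\cube^n$. We write $s_i^\alpha$ for the faces of codimension one in a shell~$s$.

\begin{definition}\label{boxes}
Let $b$ be a box opposite $\partial_k^\gamma$, and consider words $w$ with $w_k=*$.
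\begin{enumerate}
\item The box is \emph{special} if $b_w$ is thin whenever no letter adjacent to $w_k$ is~$\gamma$.
\item Call $w$ \emph{critical} if, on each side of $w_k$, the nearest letter different from $-\gamma$ is a star or does not exist. The box is \emph{comical} if $b_w$ is thin whenever $w$ is critical.
\item The box is \emph{admissible} if $b_w$ is thin whenever replacing $w_k$ by $-\gamma$ gives a word in which successive signs agree exactly when they are separated by an even number of stars.
\end{enumerate}
In these conditions, and in similar ones for shells, the top word is ignored.
\end{definition}

Special boxes are comical, and comical boxes are admissible. The three classes come from \cite[Example~2.9]{St}, \cite[Section~2]{DKM} and \cite[Definition~2.7]{St} respectively.

A shell $s$ is \emph{admissible} if it has equal faces $s_k^\gamma=s_l^\delta$ with $(-)^k\gamma\neq(-)^l\delta$ such that deleting either leaves an admissible box. There are two basic examples \cite[Examples 2.11 and~2.12]{St}. A \emph{$k$-cylinder shell} has $s_k^-=s_k^+$, with $s_w$ thin whenever $w_k=*$. A \emph{corner shell} has $s_k^\gamma=s_{k+1}^\gamma$ for some $k$ and~$\gamma$, with $s_w$ thin whenever one of $w_k,w_{k+1}$ is a star and neither is~$\gamma$.

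\begin{definition}\label{conditions}
For a given class of boxes, we consider the following conditions on a stratified precubical set.
\begin{itemize}
\item \emph{Existence}: every box in the class has a thin filler.
\item \emph{Thinness}: if a thin $n$-cube with $n\geq2$ fills a box in the class whose $(n-1)$-cubes are all thin, then its remaining face is thin.
\item \emph{Uniqueness}: every box in the class has at most one thin filler.
\end{itemize}
A \emph{comical precubical set} is one satisfying existence and thinness for comical boxes. The \emph{shell condition} says that every $1$-cylinder shell has a thin filler.
\end{definition}

Let $NC$ be the stratified cubical nerve of a strict $\omega$-category~$C$. All that we need to know about it is the following result.

\begin{theorem}[{Steiner \cite[Theorem~2.14 and Remark~2.15]{St}}]\label{steiner}
The functor $N$ is fully faithful. Nerves satisfy existence, thinness and uniqueness for admissible boxes, and their admissible shells have unique thin fillers. Conversely, if $X$ satisfies existence, thinness and uniqueness for special boxes, and if all its cylinder and corner shells have unique thin fillers, then $X$ is isomorphic to a nerve.
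\end{theorem}

\begin{definition}\label{twist}
Let $\phi$ be an automorphism of $X$ in~$\cP$. The \emph{twist} $X^\phi$ has the same cubes and thin cubes as~$X$, with face operations $\partial_i^-$ and $\phi\partial_i^+$ in place of $\partial_i^-$ and~$\partial_i^+$.
\end{definition}

Our first result removes the shells.

\begin{theorem}\label{strict}
The functor $(C,\phi)\mapsto(NC)^{N\phi}$ is an equivalence from the category of strict $\omega$-categories with an automorphism, and equivariant $\omega$-functors, to the category of stratified precubical sets satisfying existence, thinness and uniqueness. The latter category is the same for special, comical and admissible boxes. The shell condition holds in $(NC)^{N\phi}$ if and only if $\phi=\id$.
\end{theorem}

Our second result removes uniqueness. An \emph{inclusion} in $\cP$ is a morphism injective on cubes, and a \emph{trivial fibration} is a morphism with the right lifting property for inclusions. The mapping spaces $\Map(X,X')$, whose components are the homotopy classes of morphisms, are defined in Section~\ref{S5}.

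\begin{theorem}\label{shell}
The following conditions on an object $X$ of $\cP$ are equivalent.
\begin{enumerate}
\item $X$ is comical and satisfies the shell condition.
\item $X$ satisfies existence and thinness for admissible boxes, and every admissible shell has a thin filler.
\item There is a trivial fibration $X\to NC$ for some strict $\omega$-category~$C$.
\end{enumerate}
If $X\to NC$ and $X'\to NC'$ are trivial fibrations, then $\Map(X,X')$ is homotopy equivalent to the discrete set of $\omega$-functors $C\to C'$.
\end{theorem}

Our third result removes both. The \emph{cube category} has the ordered sets $\{-<+\}^n$ as objects. Its morphisms are generated by inserting a constant coordinate, deleting a coordinate, and replacing two adjacent coordinates by their maximum or their minimum. A \emph{marked cubical set} is a presheaf on this category with a set of thin cubes of positive dimension containing all the degenerate ones, connections included. These form a category~$\cC$. The forgetful functor $U\colon\cC\to\cP$ has a left adjoint~$L$, which adjoins degenerate cubes freely. A \emph{comical set} is an object $Y$ of~$\cC$ such that $UY$ is comical. The comical sets are the fibrant objects of a model structure, recalled in Theorem~\ref{model}.

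Let $T$ be the terminal object of~$\cP$, which has one cube in each dimension. Then $|T|$ is the James construction on the circle, so $|T|\simeq\Omega S^2$ (\cite{Ja}, \cite{FRS}). Let $B$ be the comical set of singular cubes $[0,1]^n\to|T|$, all those of positive dimension being thin.

Finally, let $\Sigma$ be any set, possibly empty, of morphisms $K\to K'$ in $\cP$ which are bijective on cubes and have $|K|$ contractible. Call $X$ \emph{$\Sigma$-saturated} if every morphism $K\to X$ extends to~$K'$, and call a comical set $Y$ $\Sigma$-saturated if $UY$ is.

\begin{theorem}\label{weak}
There is a functor $F$ from comical sets equipped with a morphism to~$B$ to comical precubical sets, which induces an equivalence between the $\infty$-categories obtained by inverting weak equivalences in the first category and homotopy equivalences in the second. The same holds for the full subcategories of $\Sigma$-saturated objects.
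\end{theorem}

\begin{remark}
The conditions of $n$-triviality and saturation in~\cite{DKM} are given by sets~$\Sigma$ of this kind, and the comical sets satisfying both are a model for $(\infty,n)$-categories (\cite{DKM}, \cite{Lo}). The corresponding comical precubical sets are therefore a model for $(\infty,n)$-categories over~$\Omega S^2$, or equivalently for $(\infty,n)$-categories with an action of~$\Omega^2S^2$. The automorphism in Theorem~\ref{strict} reflects the fact that $\pi_0\Omega^2S^2\cong\mathbb Z$. Unlike Theorem~\ref{strict}, Theorem~\ref{weak} is asserted for comical boxes only.
\end{remark}

\section{Tensor products and anodyne inclusions}\label{S3}

The \emph{tensor product} $K\otimes K'$ has a $(p+q)$-cube $x\otimes y$ for each $x\in K_p$ and $y\in K'_q$. The first $p$ pairs of face operations act on~$x$ and the others on~$y$, and $x\otimes y$ is thin if $x$ or $y$ is thin. This product preserves colimits in each variable, and $|K\otimes K'|=|K|\times|K'|$ as CW complexes. The \emph{pushout product} of inclusions $A\to A'$ and $K\to K'$ is the inclusion
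$$(A\otimes K')\cup(A'\otimes K)\to A'\otimes K'.$$

We say that a morphism is \emph{built from} a set of morphisms if it is a transfinite composite of pushouts of them. Every inclusion is built from the inclusions $\partial\cube^n\to\cube^n$ and $\cube^n\to\tcube^n$.

Existence and thinness are extension properties for two families of inclusions. A \emph{box extension} is the inclusion of the box opposite $\partial_k^\gamma$ into the $n$-cube, the critical words being thin in both. A \emph{thinness extension}, for $n\geq2$, starts from the $n$-cube in which the critical words and the $(n-1)$-faces other than $\partial_k^\gamma$ are thin, and makes that face thin. An inclusion built from these is \emph{anodyne}, and a morphism with the right lifting property for them is a \emph{fibration}. Morphisms into a comical precubical set extend along anodyne inclusions, and they do so uniquely if the uniqueness condition holds.

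Everything in this section remains valid for special boxes, if one uses the words of Definition~\ref{boxes}(1) as the critical words. The next result is the precubical form of a calculation in \cite{CKM} and~\cite{DKM}.

\begin{proposition}\label{product}
The pushout product of an anodyne inclusion and an inclusion, in either order, is anodyne.
\end{proposition}

\begin{proof}
It suffices to treat generators, and by symmetry we put the anodyne one first. If a concatenation $uv$ is critical for a position lying in~$u$, then $u$ is critical for that position. Hence all the critical words in the product cube are thin. The product of a box extension with $\partial\cube^m\to\cube^m$ is therefore a pushout of a box extension. The product of a box extension with $\cube^m\to\tcube^m$, or of a thinness extension with $\partial\cube^m\to\cube^m$, only makes the face $\partial_k^\gamma$ of the product cube thin. The other faces of codimension one are already thin, so this is a pushout of a thinness extension. The remaining product is an isomorphism.
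\end{proof}

For objects $A$, $A'$ and $X$, let $X^{A,A'}$ have the morphisms $A\otimes\cube^n\otimes A'\to X$ as $n$-cubes, the thin ones being those which extend to $A\otimes\tcube^n\otimes A'$. Then
\begin{equation}\label{hom}
\hom(K,X^{A,A'})\cong\hom(A\otimes K\otimes A',X).
\end{equation}
By Proposition~\ref{product}, if $X$ satisfies existence and thinness, or all three conditions, then so does $X^{A,A'}$.

\begin{example}\label{allthin}
Call an object \emph{fully thin} if all its cubes of positive dimension are thin. The inclusion of a fully thin box in a fully thin cube is anodyne. The fully thin $n$-cube is $\tI^{\otimes n}$, so by Proposition~\ref{product} the inclusion of any of its faces is anodyne. So is the inclusion of the union of the $n$ faces $\partial_i^\alpha$, for fixed~$\alpha$ and $n>0$.
\end{example}

\begin{example}\label{gamma}
Let $\Gamma$ be the square with thin words $\ww**$, $\ww*+$ and $\ww+*$. The inclusions $I\to\Gamma$ of the edges $\ww-*$ and $\ww*-$ are both anodyne. Indeed, starting from either edge, we can attach the two thin edges in turn and then fill a special box opposite the other edge.
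\end{example}

\section{From unique fillers to omega-categories with automorphisms}\label{S4}

In this section $X$ satisfies existence, thinness and uniqueness for special boxes, and anodyne inclusions are those built from special boxes.

For $1\leq k\leq n+1$, a \emph{$k$-cylinder} is an $(n+1)$-cube $y$ such that $y_w$ is thin whenever $w_k=*$. Equivalently, it is a morphism $\cube^{k-1}\otimes\tI\otimes\cube^{n-k+1}\to X$. Both ends of this object are anodyne inclusions. Each $n$-cube is therefore $\partial_k^-y$ for exactly one $k$-cylinder~$y$, and likewise for~$\partial_k^+$. We get bijections
$$\mu_k\colon X_n\to X_n,\qquad \mu_k(\partial_k^-y)=\partial_k^+y.$$
The bijections $\mu_1$ commute with faces, because $\partial_{i+1}^\alpha y$ is a $1$-cylinder when $y$ is. They preserve and reflect thin cubes by the thinness condition. They therefore form an automorphism $\mu_X$ of~$X$. It is natural in~$X$, since morphisms preserve cylinders.

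We will show that $\mu_X$ is the only obstruction to filling shells. Two calculations in a $3$-cube suffice. Call a morphism $\Gamma\to X$ a \emph{corner}.

\begin{proposition}\label{corner}
Every corner $c$ satisfies $\partial_1^-c=\partial_2^-c$.
\end{proposition}

\begin{proof}
By Example~\ref{gamma} there is a bijection $\beta$ of~$X_1$ such that $\beta(\partial_1^-c)=\partial_2^-c$ for all corners~$c$. Given $a\in X_1$, we construct a $3$-cube $y$ with $y_{\www--*}=a$.

Starting at the vertex $\www--+$, use Example~\ref{allthin} to define $y$ successively on the faces $\www**+$, $\www*+*$ and $\www+**$, making them fully thin. Next fill $\www-**$ and $\www*-*$ by corners. This gives
$$y_{\www-*-}=y_{\www*--}=\beta a.$$
We now have a special box opposite $\partial_3^-$ with five thin faces. The remaining face $\www**-$ of its thin filler is thin, so it is a corner. Hence $\beta\beta a=\beta a$, and $\beta a=a$.
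\end{proof}

\begin{proposition}\label{cylinder}
The bijections $\mu_1$ and $\mu_2$ agree on $X_1$.
\end{proposition}

\begin{proof}
Again start with $y_{\www--*}=a$. Define $y$ on $\www**+$ and $\www+**$, making them fully thin, and attach a thin edge at $\www-*-$. Fill $\www-**$ by a $1$-cylinder, so that $y_{\www-+*}=\mu_1a$. Fill $\www*-*$ by a corner, so that $y_{\www*--}=a$ by Proposition~\ref{corner}. Then fill $\www**-$ by a $2$-cylinder, so that $y_{\www*+-}=\mu_2a$.

The result is a box opposite $\partial_2^+$ with five thin faces. It is special, because all its words with $w_2=*$ have thin images. The remaining face $\www*+*$ of its thin filler is thin, so it is a corner. Proposition~\ref{corner} now gives $\mu_1a=\mu_2a$.
\end{proof}

\begin{proposition}\label{untwisted}
The following are equivalent: $X$ is isomorphic to a nerve; $X$ satisfies the shell condition; $\mu_X=\id$.
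\end{proposition}

\begin{proof}
Nerves satisfy the shell condition by Theorem~\ref{steiner}.

Assume the shell condition, let $x$ be an $n$-cube, and suppose inductively that $\mu_X$ fixes cubes of lower dimension. Let $y$ be the $1$-cylinder from $x$ to $\mu_Xx$. These two cubes have the same faces, so replacing $\partial_1^+y$ by $x$ in the boundary of~$y$ gives a $1$-cylinder shell. A thin filler is a $1$-cylinder from $x$ to~$x$. Hence $\mu_Xx=x$.

Now assume that $\mu_X=\id$. For $1\leq k\leq n$ let
$$X'=X^{\cube^{k-1},\cube^{n-k}}.$$
The $1$-cubes of $X'$ are the $n$-cubes of~$X$, and its two-dimensional $1$-cylinders and $2$-cylinders are the $(n+1)$-dimensional $k$-cylinders and $(k+1)$-cylinders of~$X$. Proposition~\ref{cylinder}, applied to~$X'$, gives $\mu_k=\mu_{k+1}$ on~$X_n$. Thus every $\mu_k$ is the identity.

Given a $k$-cylinder shell~$s$, delete $s_k^+$ and take the thin filler $y$ of the resulting special box. It is a $k$-cylinder, so $\partial_k^+y=s_k^-=s_k^+$, and $y$ fills~$s$. Given an $(n+1)$-dimensional corner shell with $s_k^-=s_{k+1}^-$, delete $s_{k+1}^-$. The thin filler of the resulting special box is a corner in~$X'$, so it fills $s$ by Proposition~\ref{corner}. Corner shells with $\gamma=+$ are treated by interchanging the two signs, which preserves the hypotheses of Proposition~\ref{corner}. All these thin fillers are unique, since each fills a special box. By Theorem~\ref{steiner}, $X$ is isomorphic to a nerve.
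\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $e(w)$ be the number of plus signs in a word~$w$. For any stratified precubical set $K$ whose underlying object lies in a cube, the rule $x_w\mapsto\phi^{e(w)}x_w$ is a bijection from morphisms $K\to X$ to morphisms $K\to X^\phi$. It is compatible with restriction and preserves and reflects thinness. Twisting therefore preserves existence, thinness and uniqueness for each of our classes of boxes. In particular twisted nerves satisfy these conditions for admissible boxes, hence also for comical and special ones.

The objects $X$ and $X^\phi$ have the same $1$-cylinders, so
$$\mu_{X^\phi}=\phi\mu_X.$$
Thus the canonical automorphism of $(NC)^{N\phi}$ is $N\phi$. The last statement of the theorem now follows from Proposition~\ref{untwisted}. By naturality, a morphism $(NC)^{N\phi}\to(NC')^{N\phi'}$ intertwines $N\phi$ and~$N\phi'$, so it is the same thing as an equivariant morphism $NC\to NC'$. Since $N$ is fully faithful, so is our functor.

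Finally, let $X$ satisfy the three conditions for special boxes, and put $X'=X^{\mu_X^{-1}}$. Then $\mu_{X'}=\id$, so $X'\cong NC$ for some~$C$. The map $\mu_X$ is also an automorphism of~$X'$, so it corresponds to $N\phi$ for an automorphism $\phi$ of~$C$. Hence $X=(X')^{\mu_X}\cong(NC)^{N\phi}$. This proves essential surjectivity, and shows that the three classes of boxes give the same category.
\end{proof}

\section{Mapping spaces}\label{S5}

From now on we use comical boxes. A morphism on $K\otimes\tI$ is not the right notion of homotopy, because in a twisted nerve it joins $f$ to $\phi f$. We use instead a pair of thin edges pointing in opposite directions, together with its higher-dimensional analogues.

Let $Q^k$ be the fully thin object consisting of the words of length $k+1$ with at least one plus sign. Thus $Q^0=\cube^0$, and $Q^1$ has the form $\bullet\to\bullet\leftarrow\bullet$. Insertion of a minus sign gives coface maps $Q^{k-1}\to Q^k$, and radial projection identifies
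$$|Q^k|=\{\,x\in[0,1]^{k+1}:\max x_i=1\,\}$$
with the standard simplex, compatibly with cofaces. Extending by colimits gives a functor $Q$ from semisimplicial sets to~$\cP$ which preserves inclusions.

\begin{proposition}\label{horn}
The functor $Q$ takes horn inclusions to anodyne inclusions.
\end{proposition}

\begin{proof}
The image of the $j$th horn consists of the words in $Q^k$ with a minus sign outside the position corresponding to~$j$. Write a word as $(u,a)$, where $a$ is the letter in that position. The $k$-cube $a=+$ meets the image of the horn in the union of its negative faces, so it can be attached by Example~\ref{allthin}. The words still missing are $(u,*)$ and $(u,-)$, where $u$ contains a plus sign and no minus sign. Attach these pairs by filling fully thin boxes, in order of the dimension of~$u$.
\end{proof}

We use the following standard facts (\cite{RS}, \cite[Section~3]{Sa}, \cite[Section~5.5]{He}). Semisimplicial Kan complexes form a category of fibrant objects, whose equivalences are the maps realising to homotopy equivalences. A Kan fibration between them is an equivalence if and only if it is trivial, that is, has the right lifting property for inclusions. Realisation identifies their homotopy theory with that of spaces. In particular products, pullbacks of Kan fibrations and limits of towers of Kan fibrations are homotopy limits.

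\begin{definition}
For $X$ comical, $\Map(K,X)$ is the semisimplicial set whose $k$-simplices are the morphisms $K\otimes Q^k\to X$. Two morphisms $K\to X$ are \emph{homotopic} if they lie in the same component. A morphism $K\to K'$ is a \emph{weak equivalence} if $\Map(K',X)\to\Map(K,X)$ is an equivalence for every comical~$X$.
\end{definition}

By Propositions \ref{product} and~\ref{horn}, $\Map(K,X)$ is a Kan complex, and an inclusion $K\to K'$ induces a Kan fibration $\Map(K',X)\to\Map(K,X)$. This fibration is trivial if the inclusion is anodyne.

\begin{proposition}\label{formal}
Weak equivalences have the following properties.
\begin{enumerate}
\item They include the anodyne inclusions and satisfy two-out-of-three. If $gf$ and $hg$ are weak equivalences, then so are $f$, $g$ and~$h$.
\item Inclusions which are weak equivalences are closed under pushout and transfinite composition.
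\item An objectwise weak equivalence of diagrams induces a weak equivalence on coproducts, on pushouts along inclusions, and on unions of sequences of inclusions.
\item The functors $A\otimes-$ preserve weak equivalences.
\item Between comical objects, the weak equivalences are the homotopy equivalences, and they include the trivial fibrations.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1)--(3) follow from the facts above, since $\Map(-,X)$ turns colimits into limits. Part~(4) follows from \eqref{hom}.

If $f\colon X\to X'$ is a weak equivalence between comical objects, then the induced bijections on $\pi_0\Map(-,X)$ and $\pi_0\Map(-,X')$ give a homotopy inverse. Conversely, both ends $X\to X\otimes Q^1$ are anodyne, so a morphism homotopic to an identity is a weak equivalence. By~(1), so is any homotopy equivalence. Finally, a trivial fibration $f$ has a section~$s$. The Kan complex $\Map(X,X')$ has an edge from $f$ to~$f$, and this lifts to a homotopy from $sf$ to the identity.
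\end{proof}

By \emph{cell induction} we mean the following principle, proved by passing through skeleta. A class of objects of $\cP$ contains every object if it contains all the $\cube^n$ and $\tcube^n$ and is closed under the three kinds of colimit in Proposition~\ref{formal}(3).

\section{From fillers for shells to strict omega-categories}\label{S6}

\begin{proposition}\label{discrete}
If $X$ is comical and satisfies the shell condition, then every component of every $\Map(K,X)$ is contractible.
\end{proposition}

\begin{proof}
Let $O$ be obtained from $\tI$ by identifying its two vertices. The shell condition is the extension property for the pushout products of $\cube^0\to O$ with the inclusions $\partial\cube^n\to\cube^n$. The pushout products with $\cube^n\to\tcube^n$ are isomorphisms. Hence $X$ has the extension property for the pushout product of $\cube^0\to O$ with any inclusion. Writing $M=\Map(K,X)$, we deduce that $\Map(O\otimes K,X)\to M$ is a trivial Kan fibration.

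This map is the pullback along the diagonal of the Kan fibration
$$\Map(\tI\otimes K,X)\to M\times M.$$
Both components of the latter map are equivalences, so up to homotopy it is the graph of a self-equivalence $\psi$ of~$|M|$. Its homotopy fibre over $(f,f)$ is the space of paths from $\psi f$ to~$f$. This space is therefore contractible. Being non-empty, it is equivalent to the loop space of $|M|$ at~$f$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}]
A trivial fibration lifts fillers of boxes and shells and reflects thinness. Thus (3) implies~(2) by Theorem~\ref{steiner}. Clearly (2) implies~(1).

Assume (1), and define a precubical set $\overline X$ by $\overline X_n=\pi_0\Map(\cube^n,X)$. The map $\Map(\tcube^n,X)\to\Map(\cube^n,X)$ is an injective Kan fibration, so it is injective on components. Declare the components in its image to be thin. There is an evident morphism $q\colon X\to\overline X$, and composition with $q$ induces a natural map
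$$\pi_0\Map(K,X)\to\hom(K,\overline X).$$
It is bijective for $K=\cube^n$ and $K=\tcube^n$. Homotopy limits of discrete spaces are ordinary limits, so Proposition~\ref{discrete} and cell induction show that it is bijective for all~$K$.

Let $K\to K'$ be an inclusion, and suppose that $f\colon K\to X$ and $\overline g\colon K'\to\overline X$ satisfy $qf=\overline g|K$. By the bijection, $\overline g=qg$ for some~$g$, and $g|K$ is homotopic to~$f$. Since $\Map(K',X)\to\Map(K,X)$ is a Kan fibration, we can change $g$ within its component so that $g|K=f$. Hence $q$ is a trivial fibration.

Anodyne inclusions are weak equivalences, so the bijection also shows that morphisms into $\overline X$ extend uniquely along them. Thus $\overline X$ satisfies existence, thinness and uniqueness. It satisfies the shell condition because it is a retract of~$X$. By Proposition~\ref{untwisted} it is isomorphic to a nerve, which proves~(3).

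For the last statement, Proposition~\ref{formal}(5) identifies $\pi_0\Map(X,X')$ with $\pi_0\Map(NC,NC')$. Homotopic morphisms into $NC'$ are equal, because the two ends of a cylinder in a nerve are equal. The result follows from Proposition~\ref{discrete} and the full faithfulness of~$N$.
\end{proof}

\section{The equivalence in the weak case}\label{S7}

We use the following result about marked cubical sets.

\begin{theorem}[{\cite[Sections 1 and 2]{DKM}}]\label{model}
The category $\cC$ has a model structure whose cofibrations are the monomorphisms; these are the morphisms built from $L\partial\cube^n\to L\cube^n$ and $L\cube^n\to L\tcube^n$. A morphism with fibrant codomain is a fibration if and only if it has the right lifting property for the images under $L$ of the box and thinness extensions. These images are trivial cofibrations.
\end{theorem}

The characteristic maps $\chi_n\colon[0,1]^n\to|T|$ define a morphism $LT\to B$, by means of which we regard $L$ as a functor $\cP\to\cC/B$. We now construct a functor in the other direction.

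Given $p\colon Y\to B$, let $\widehat Y$ be the marked cubical set whose $n$-cubes are the pairs $(y,\lambda)$, where $y\in Y_n$ and $\lambda\colon[0,1]^n\times[0,1]\to|T|$ is a homotopy starting at~$py$. A pair is thin if $y$ is thin. We regard $\widehat Y$ as an object over $B$ by taking the end of~$\lambda$. The projection $\widehat Y\to Y$ is a trivial fibration in~$\cC$ by the homotopy extension property. Constant homotopies give a section $Y\to\widehat Y$, which is therefore a weak equivalence over~$B$.

Let $FY\subset U\widehat Y$ consist of the pairs for which $\lambda$ ends at~$\chi_n$. Then
$$FY=UY\times_{UB}FB.$$
Colimits in $\cP$ and $\cC$ are formed on the sets of cubes, the thin cubes being the images of thin cubes. Hence $F\colon\cC/B\to\cP$ preserves colimits. Both $F$ and $L$ preserve monomorphisms.

\begin{proposition}\label{lift}
The projection $FY\to UY$ has the right lifting property for every inclusion $K\to K'$ whose realisation is a homotopy equivalence. If $|K|$ is contractible, then every morphism $K\to UY$ lifts to~$FY$.
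\end{proposition}

\begin{proof}
A lift of $K\to UY$ is a homotopy from the induced map $|K|\to|T|$ to the realisation of $K\to T$. The first statement holds because $|K'|\times[0,1]$ retracts onto $(|K'|\times\{0,1\})\cup(|K|\times[0,1])$. The second holds because $|T|$ is connected.
\end{proof}

In particular $FY\to UY$ is a fibration, so $FY$ is comical when $Y$ is. The main step is the next theorem, which is proved in Section~\ref{S8}.

\begin{theorem}\label{unit}
Let $K$ be an object of $\cP$, and form $FLK$ using an arbitrary morphism $p\colon LK\to B$. Then every lift $\sigma\colon K\to FLK$ of the unit $K\to ULK$ is a weak equivalence.
\end{theorem}

\begin{proposition}\label{preserve}
The functors $L$ and $F$ preserve weak equivalences.
\end{proposition}

\begin{proof}
The small object argument gives a natural anodyne inclusion $K\to K^f$ with $K^f$ comical, and $L$ takes anodyne inclusions to weak equivalences. For~$L$ it therefore suffices to consider homotopy equivalences between comical objects. The two ends of $L(X\otimes Q^1)$ are weak equivalences, so $L$ takes a morphism homotopic to an identity to a weak equivalence. It follows that $L$ takes homotopy equivalences to weak equivalences.

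Let $K\to K'$ be a box or thinness extension, and let $LK'\to B$ be arbitrary. By Proposition~\ref{lift} the unit of $K'$ has a lift, and this restricts to a lift for~$K$. By Theorem~\ref{unit}, the inclusion $FLK\to FLK'$ is a weak equivalence. Call a morphism in $\cC$ \emph{anodyne} if it is built from such morphisms $LK\to LK'$. By Proposition~\ref{formal}(2), $F$ takes anodyne morphisms over $B$ to weak equivalences.

Now let $Y\to Y'$ be any weak equivalence over~$B$. Factor $Y'\to B$ as an anodyne morphism $Y'\to Z'$ followed by a fibration, so that $Z'$ is comical. Factor $Y\to Z'$ in the same way as $Y\to Z\to Z'$. Then $Z\to Z'$ is a trivial fibration. The morphism $FZ\to FZ'$ is a pullback of $UZ\to UZ'$, so it is a trivial fibration between comical objects. Hence it is a weak equivalence, and so is $FY\to FY'$ by two-out-of-three.
\end{proof}

\begin{proposition}\label{counit}
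The morphism $LFY\to\widehat Y$ adjoint to $FY\subset U\widehat Y$ is a weak equivalence over~$B$.
\end{proposition}

\begin{proof}
It lies over $B$ by the definition of~$FY$. It suffices to show that its composite $\epsilon\colon LFY\to Y$ with the projection is a weak equivalence in~$\cC$.

Suppose that $Y=LK$ and that the unit has a lift~$\sigma$. Then $\epsilon\circ L\sigma=\id$, so the claim follows from Theorem~\ref{unit} and Proposition~\ref{preserve}. Such lifts exist for the codomains, and hence for the domains, of all the morphisms $L\partial\cube^n\to L\cube^n$ and $L\cube^n\to L\tcube^n$ over~$B$. Every $Y$ is obtained from the empty object by attaching these. Since $LF$ preserves colimits and cofibrations, and all objects of $\cC$ are cofibrant, the general case follows from the gluing lemma and passage to unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $Y\to Y^f$ be a natural anodyne morphism over $B$ with $Y^f$ comical, and put $GX=(LX)^f$. Both $F$ and $G$ preserve weak equivalences. Constant homotopies give a natural lift $X\to FLX$ of the unit. By Theorem~\ref{unit} and Propositions \ref{preserve} and~\ref{counit}, for comical $X$ and $Y$ we have natural weak equivalences
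$$X\to FGX,\qquad GFY\to(\widehat Y)^f\leftarrow Y$$
between comical objects. Thus $F$ and $G$ induce inverse equivalences of the localisations.

Let $K\to K'$ belong to~$\Sigma$. The projection $FY\to UY$ reflects thinness, and every morphism $K\to UY$ lifts to~$FY$. Hence $Y$ is $\Sigma$-saturated if and only if $FY$ is. For comical~$X$, the extension property for $K\to K'$ is equivalent to the surjectivity of $\pi_0\Map(K',X)\to\pi_0\Map(K,X)$, so it is invariant under homotopy equivalence. It follows that $F$, $G$ and the displayed weak equivalences restrict to the $\Sigma$-saturated objects.
\end{proof}

\begin{remark}
The morphism $FB\to T$ is a trivial fibration, so for a comical set $Y$ the object $F(B\times Y)=FB\times UY$ is equivalent to~$UY$. Forgetting degeneracies therefore corresponds to forming the constant family $\Omega S^2\times Y\to\Omega S^2$.
\end{remark}

\section{Proof of Theorem~\ref{unit}}\label{S8}

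We treat in turn a point, a cube, a thin cube and an arbitrary object. The case of a point is a statement about spaces, in the spirit of \cite{AW} and~\cite{An}, and we include a proof for completeness.

Call an object of $\cP$ \emph{Kan} if it is comical and fully thin. For a Kan object~$Z$ put $Z_{n,k}=\hom(\cube^n\otimes Q^k,Z)$. This is precubical in~$n$ and semisimplicial in~$k$. Let $\|Z\|$ be its realisation, which has a cell $[0,1]^n\times|Q^k|$ for each element of $Z_{n,k}$.

\begin{proposition}\label{fibre}
If $Z$ is Kan, then the inclusion $|Z|\to\|Z\|$ of the part with $k=0$ is a homotopy equivalence, and projection to the cubical coordinates gives a homotopy fibre sequence
$$|\Map(\cube^0,Z)|\to\|Z\|\to|T|.$$
\end{proposition}

\begin{proof}
We use a standard consequence of~\cite{Pu}. If all the face maps of a semisimplicial or precubical space are homotopy equivalences, then its term of degree zero is the homotopy fibre of the map from its realisation to the realisation of the terminal object.

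For fixed $k$ the precubical set $Z_{\bullet,k}$, made fully thin, is Kan by Proposition~\ref{product}. The inclusion of a face in a simplex is built from horn inclusions, so the cofaces $Q^{k-1}\to Q^k$ are anodyne. The maps $Z_{\bullet,k}\to Z_{\bullet,k-1}$ are therefore trivial fibrations. They are homotopy equivalences by Proposition~\ref{formal}(5), and so are their realisations. The terminal semisimplicial set is contractible, and the first statement follows.

The face maps $\Map(\cube^n,Z)\to\Map(\cube^{n-1},Z)$ are equivalences by Example~\ref{allthin}, since morphisms into $Z$ do not depend on the stratification of their domain. Realising in the other order gives the second statement.
\end{proof}

\begin{proposition}\label{point}
Theorem~\ref{unit} holds for $K=\cube^0$.
\end{proposition}

\begin{proof}
Here $p$ is a point of~$|T|$. Let $W$ be the contractible space of paths starting there, with its endpoint fibration $W\to|T|$. Then $Z=FL\cube^0$ is the Kan object whose $n$-cubes are the lifts of $\chi_n$ to~$W$. An element of $Z_{n,k}$ is a lift to $W$ of $|\cube^n\otimes Q^k|\to|T|$, so evaluation gives the right-hand square in the diagram
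$$\begin{array}{ccccc}
|\Map(\cube^0,Z)|&\to&\|Z\|&\to&W\\
\downarrow&&\downarrow&&\downarrow\\
|\Map(\cube^0,T)|&\to&\|T\|&\to&|T|.
\end{array}$$
The left-hand square is homotopy cartesian by Proposition~\ref{fibre}. So is the outer rectangle, because $\Map(\cube^0,Z)$ is the pullback to $\Map(\cube^0,T)$ of the Kan fibration $\Sing W\to\Sing|T|$ of singular semisimplicial sets. The bottom left space is non-empty and $\|T\|$ is connected, so the right-hand square is homotopy cartesian. Its bottom map restricts to the identity on~$|T|$, so it is an equivalence. Hence $|Z|\simeq\|Z\|\simeq W$ is contractible.

By repeatedly filling fully thin boxes, construct an anodyne inclusion $\cube^0\to D$ with $D$ Kan and $|D|$ contractible. Extend $\sigma$ to $D\to Z$. By Proposition~\ref{fibre}, the map $\Map(A,D)\to\Map(A,Z)$ is an equivalence for $A=\cube^0$. It is therefore an equivalence for $A=\cube^n$ and $A=\tcube^n$ by Example~\ref{allthin}, and for all $A$ by cell induction. Taking $A=Z$ and $A=D$ shows that $D\to Z$ is a homotopy equivalence. Thus $\sigma$ is a weak equivalence.
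\end{proof}

An $m$-cube of $UL\cube^n$ is a morphism
$$f=(f_1,\ldots,f_n)\colon\{-,+\}^m\to\{-,+\}^n$$
of the cube category, and it is thin exactly when it is not injective. The functions $f_i$ are monotone. They also have the following \emph{ordering property}: if $i<j$, then every variable on which $f_i$ depends strictly precedes every variable on which $f_j$ depends. Indeed this holds for the generators and is preserved by composition. For $n>0$ define an $(m+1)$-cube $cf$ by
$$(cf)(t,x)=\bigl(\max(t,f_1(x)),f_2(x),\ldots,f_n(x)\bigr).$$
Its faces are
$$\partial_1^-cf=f,\qquad \partial_1^+cf=(+,f_2,\ldots,f_n),\qquad (cf)_{*w}=c(f_w).$$
Moreover $cf$ is injective if and only if $f$ is injective and $f_1$ is constantly~$-$.

\begin{proposition}\label{cone}
Suppose that $f_1$ is not constantly~$-$. Then $cf$ is a thin filler of a comical box opposite~$\partial_1^-$. If $f$ is thin, then all the $m$-cubes of this box are thin.
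\end{proposition}

\begin{proof}
By monotonicity $f_1(+,\ldots,+)=+$. Suppose that $*w$ is critical and that $c(f_w)$ is not thin. Then $f$ is injective on the face~$w$, and $f_1$ is constantly $-$ there. In particular $w$ does not consist entirely of plus signs, so it consists of $a-1$ plus signs, for some $a\geq1$, followed by a star and then by further letters. There is thus a point at which $f_1=-$ and the first $a$ variables are all~$+$. Hence $f_1$ depends on a variable later than the $a$th. On the other hand, injectivity on~$w$ forces some $f_j$ with $j>1$ to depend on the $a$th variable. This contradicts the ordering property, and the first statement follows.

Now let $f$ be thin. Then $\partial_1^+cf$ is thin. Suppose that $c(\partial_i^\alpha f)$ is not thin, so that $f$ is injective and $f_1$ is constantly $-$ on the face $x_i=\alpha$. For each variable other than~$x_i$, some $f_j$ with $j>1$ depends on that variable. The function $f_1$ is not constant, so the ordering property and monotonicity give $f_1=x_i$, and the other $f_j$ are independent of~$x_i$. But then $f$ is injective, which is a contradiction.
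\end{proof}

\begin{proposition}\label{cubecase}
Theorem~\ref{unit} holds for $K=\cube^n$.
\end{proposition}

\begin{proof}
We use induction on~$n$, for all $p$ and $\sigma$ simultaneously, starting with Proposition~\ref{point}. Let $n>0$ and put $Z=FL\cube^n$. Let $Z^\pm\subset Z$ consist of the cubes lying over those $f$ for which $f_1$ is constantly~$\pm$. By the inductive hypothesis, the restrictions $\sigma^\pm\colon\cube^{n-1}\to Z^\pm$ of $\sigma$ to the two faces $\partial_1^\pm$ are weak equivalences.

The rule $*\otimes f\mapsto cf$ defines a morphism $I\otimes UL\cube^n\to UL\cube^n$. By Proposition~\ref{lift} it is covered by a morphism $h\colon I\otimes Z\to Z$ such that
$$h(-\otimes z)=z,\qquad h(a\otimes\sigma^-w)=\sigma(aw)$$
for $z$ in $Z$, $a$ in $I$ and $w$ in $\cube^{n-1}$. Indeed these equations prescribe a lift on $(\{-\}\otimes Z)\cup(I\otimes\sigma^-\cube^{n-1})$, whose realisation is a deformation retract of $|I\otimes Z|$. Let $h^+\colon Z\to Z^+$ be the other end of~$h$. Since $h^+\sigma^-=\sigma^+$, the restriction of $h^+$ to $Z^-$ is a weak equivalence.

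Form the mapping cylinders
$$M=(I\otimes Z)\cup_{h^+}Z^+,\qquad M_0=(I\otimes Z^-)\cup_{h^+}Z^+\subset M.$$
There is a map $r\colon M\to Z$ given by $h$ and by the inclusion of~$Z^+$. Enlarge the stratification of $M$ by declaring a cube thin whenever its image under $r$ is thin. This does not change the stratification of~$M_0$, because when $f_1$ is constantly $-$ the cube $cf$ is thin exactly when $f$ is. The morphism $j\colon Z\to M$ given by $jz=-\otimes z$ satisfies $rj=\id$.

We claim that $M_0\to M$ is anodyne. The missing cubes come in pairs $*\otimes z$ and $-\otimes z$, with $z$ not in~$Z^-$. Attach these in order of the dimension of~$z$. At each stage the box of $*\otimes z$ opposite $\partial_1^-$ is already present. By Proposition~\ref{cone}, the pair is attached by a box extension, followed by a thinness extension if $z$ is thin. This proves the claim. It follows from Proposition~\ref{formal} that every morphism in the composite
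$$i\colon\cube^n=I\otimes\cube^{n-1}\xrightarrow{I\otimes\sigma^-}I\otimes Z^-\to M_0\to M$$
is a weak equivalence; the second is a pushout of $h^+|Z^-$ along an inclusion.

To compare $i$ with $j\sigma$, define
$$g\colon\Gamma\otimes\cube^{n-1}\to M,\qquad g(abw)=a\otimes\sigma(bw).$$
This preserves thin cubes, because $rg$ lies over the map $(t,u,x)\mapsto(\max(t,u),x)$. The restrictions of $g$ to the faces $b=-$ and $a=-$ are $i$ and $j\sigma$ respectively. Both faces are anodyne inclusions, by Example~\ref{gamma} and Proposition~\ref{product}. Hence $g$ and $j\sigma$ are weak equivalences. Since $rj$ is also a weak equivalence, so is~$\sigma$, by Proposition~\ref{formal}(1).
\end{proof}

\begin{proposition}\label{thincase}
Theorem~\ref{unit} holds for $K=\tcube^n$.
\end{proposition}

\begin{proof}
The object $FL\tcube^n$ is obtained from $Z=FL\cube^n$ by making thin all the $n$-cubes which lie over the identity. These are the top cubes of the lifts $\sigma'\colon\cube^n\to Z$ of the unit. Let $Z'$ be obtained from $Z$ by making only the top cube of $\sigma$ thin. Then $\tcube^n\to Z'$ is a pushout of the inclusion $\sigma\colon\cube^n\to Z$, so it is a weak equivalence. We will show that $Z'\to FL\tcube^n$ is anodyne.

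Fix a lift~$\sigma'$. Let $S$ be a zigzag of thin edges whose realisation is an interval, with ends $s$ and~$s'$. Degeneracy in the first coordinate gives a morphism $S\otimes\cube^n\to UL\cube^n$ which is the unit at each vertex of~$S$. We seek a lift to $Z$ equal to $\sigma$ at~$s$ and to $\sigma'$ at~$s'$. This amounts to extending a given map
$$\partial(|S|\times[0,1])\times[0,1]^n\to|T|$$
over $|S|\times[0,1]\times[0,1]^n$. The extension exists if the loop obtained at one vertex $v$ of $[0,1]^n$ is null-homotopic. Now $\sigma v$ and $\sigma'v$ are paths $\lambda$ and $\lambda'$ from $pv$ to the vertex of~$|T|$, and the condition says that the loop $|S|\to|T|$ is homotopic to $\lambda^{-1}\lambda'$. The group $\pi_1|T|$ is generated by the single edge of~$T$, so we can satisfy this condition by choosing the number and directions of the edges of~$S$.

The lift gives a morphism
$$(\{s\}\otimes\tcube^n)\cup(S\otimes\cube^n)\to Z'.$$
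The inclusion of its domain in $S\otimes\tcube^n$ is anodyne by Proposition~\ref{product}. Pushing out along this inclusion makes thin certain cubes lying over the identity, including the top cube of~$\sigma'$, and has no other effect. Doing this for every $\sigma'$ produces $FL\tcube^n$.
\end{proof}

To finish the proof of Theorem~\ref{unit}, let $K$, $p$ and $\sigma$ be arbitrary. For any $A\to K$ we have $FLA=ULA\times_{ULK}FLK$, so $\sigma$ induces a lift $A\to FLA$ of the unit, natural in the object $A$ of $\cP/K$. Both sides preserve colimits and inclusions. The lift is a weak equivalence when $A$ is a cube or a thin cube, by Propositions \ref{cubecase} and~\ref{thincase}. By Proposition~\ref{formal}(3) and cell induction over~$K$, it is a weak equivalence for $A=K$.\qed

\section{Unique fillers without the thinness condition}\label{S9}

We end by showing that the thinness condition in Theorem~\ref{strict} is needed in every dimension.

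\begin{proposition}
For each $n\geq2$ there is a stratified precubical set in which every box has a unique thin filler, and in which the thinness condition fails for a special $n$-dimensional box but holds for all boxes of other dimensions.
\end{proposition}

\begin{proof}
Let $X_m$ be the set of integer-valued functions $a$ on the $(n-1)$-cubes of $\cube^m$ such that
$$(\delta a)(w)=\sum_{i=1}^n(-1)^i\bigl(a(\partial_i^+w)-a(\partial_i^-w)\bigr)=1$$
for every $n$-cube $w$ of~$\cube^m$. Faces are given by restriction. Thus $X_m$ is a single point for $m<n-1$, and $X_{n-1}=\mathbb Z$. Let $0$ be the only thin $(n-1)$-cube, and let all cubes of other positive dimensions be thin.

An $m$-dimensional box clearly has a unique thin filler if $m\leq n-1$. If $m=n$, then the displayed equation determines the value on the missing face. If $m=n+1$, then the box determines~$a$, and only the equation on the missing face is in question. It follows from the others, because $\delta\delta a=0$ and the coboundary of the constant function $1$ is zero. If $m>n+1$, then the box contains all the values and all the equations.

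The thinness condition is automatic in dimensions other than~$n$. The $n$-dimensional box with all its values zero is special, and all its $(n-1)$-cubes are thin. The remaining face of its filler has value $\pm1$, so that face is not thin.
\end{proof}

\end{document}
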